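\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dens}{dens}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\title{The uniqueness of Sidon kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Up to isomorphism, the space of integrable functions on a compact metrizable abelian group whose Fourier coefficients vanish on an infinite Sidon set depends neither on the set nor on the group. This answers a question of Kalton and Pe\l czy\'nski.
\end{abstract}

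\maketitle

\section{Introduction}

Let $G$ be a compact abelian group with dual $\Gamma$ and let $S\subset\Gamma$ be an infinite Sidon set. Restricting the Fourier transform to $S$ gives an exact sequence
$$0\longrightarrow L^1_{\wt S}(G)\longrightarrow L^1(G)\longrightarrow c_0(S)\longrightarrow 0,$$
whose kernel consists of the functions with $\wh f|_S=0$. We call it a \emph{Sidon kernel}. Bourgain \cite[Problem 6]{Bou} recorded Pisier's question of whether this space is an $\mathcal L_1$-space when $S$ is the set of Rademacher functions. Kalton and Pe\l czy\'nski \cite{KP} proved that no Sidon kernel is an $\mathcal L_1$-space or is complemented in its bidual, and Johnson \cite{Joh} showed that these spaces fail local unconditional structure.

In the introduction of \cite{KP}, Kalton and Pe\l czy\'nski ask whether $L^1_{\wt S_1}(G_1)$ and $L^1_{\wt S_2}(G_2)$ are isomorphic for any two countably infinite Sidon sets. We know of no earlier answer. We prove that the density character is the only obstruction. The main results are these:

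\begin{enumerate}
\item For countably infinite Sidon sets, $L^1_{\wt S_1}(G_1)\simeq L^1_{\wt S_2}(G_2)$ if and only if $|\Gamma_1|=|\Gamma_2|$. In particular, there is exactly one separable Sidon kernel (Theorem \ref{class}).
\item In that situation every bijection $\sigma:S_1\to S_2$ is induced by one operator $U$ that is an isomorphism from $L^p(G_1)$ onto $L^p(G_2)$ for all $1\le p\le\infty$. It satisfies $U\gamma=\sigma\gamma$ and $\wh{Uf}(\sigma\gamma)=\wh f(\gamma)$ for $\gamma\in S_1$. The corresponding statement holds for nonabelian compact groups (Theorem \ref{main} and Corollary \ref{sidon}).
\item If $I_1\subset L^1(G_1)$ and $I_2\subset L^1(G_2)$ are arbitrary closed ideals whose quotients are isomorphic Banach algebras, then $I_1\oplus L^1(G_2)\simeq L^1(G_1)\oplus I_2$ (Corollary \ref{ideals}).
\item Translation invariance is essential: there are two surjections from $L^1(0,1)$ onto $c_0$ with nonisomorphic kernels (Corollary \ref{noninv}).
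\item For infinite Sidon sets of any size, $|S|$ is an isomorphic invariant of the kernel, and it determines the kernel up to $L^1$ summands (Theorem \ref{class}).
\end{enumerate}

The model for these statements is the theorem of Lindenstrauss and Rosenthal \cite{LR}, by which the infinite dimensional kernel of a surjection defined on $\ell_1$ is determined by the quotient. Their proof lifts each of two surjections through the other. For $L^1$ such liftings exist when the kernels are complemented in their biduals (see \cite[Proposition 2.1]{KP}, and \cite{CM} for the resulting uniqueness theorems). Sidon kernels fail this hypothesis.

Pisier \cite{Pis78} proved that Sidon series and Rademacher series with coefficients in any Banach space have equivalent $L^p$ norms. Pe\l czy\'nski \cite{Pel} extended this to any two sequences of characters that are equivalent in the supremum norm. These are estimates on the span of the characters. A lifting has to be defined on all of $L^1$ and has to take its values in $L^1$, and not merely in the space of measures.

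We obtain the lifting by convolving two measures on $G_1\times G_2$. The first has a bounded marginal on $G_1$, the second has a bounded marginal on $G_2$, and their convolution has both properties. This use of averaging is in the spirit of Drury \cite{Dru} and of \cite{Pis78,Pel}. The passage from liftings to isomorphisms follows \cite{LR} and Pe\l czy\'nski's decomposition method. The selection of signs in Lemma \ref{free} is a technique from the theory of narrow operators \cite{PP}.

\section{Preliminaries}

Scalars are complex, $\simeq$ denotes isomorphism of Banach spaces, and $\langle f,g\rangle=\int f\bar g$. Compact groups carry their Haar probability measure. They need not be abelian or metrizable unless we say so.

\subsection{Spectra}
A \emph{spectrum} on a compact group $G$ is a nonempty set $E$ of pairwise inequivalent continuous irreducible unitary representations, each given as a matrix function $\pi:G\to U(d_\pi)$. For abelian $G$ it is just a set of characters. Let $\cP_E$ be the linear span of the entries $\pi_{ij}$ with $\pi\in E$, and let $L^p_E(G)$ be its closure in $L^p(G)$. Put
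$$\wh f(\pi)=\int_G f(t)\pi(t)^{-1}\,dt,\qquad
L^p_{\wt E}(G)=\{f\in L^p(G):\wh f(\pi)=0\text{ for all }\pi\in E\}.$$
Thus $f\in L^1_{\wt E}(G)$ exactly when $\langle f,h\rangle=0$ for all $h\in\cP_E$.

Let $E_1,E_2$ be spectra on $G_1,G_2$ and let $\sigma:E_1\to E_2$ be a bijection that preserves dimensions. We write $\pi'=\sigma\pi$, and we define a linear bijection $\Sigma:\cP_{E_1}\to\cP_{E_2}$ by $\Sigma\pi_{ij}=\pi'_{ij}$. By the orthogonality relations, $\Sigma$ preserves Fourier coefficients and $L^2$ norms. The following terminology is adapted from \cite{Pel}.

\begin{defn}
The bijection $\sigma$ is a \emph{commensuration} if $\Sigma$ and $\Sigma^{-1}$ are bounded for the supremum norms. We then put $c(\sigma)=\|\Sigma\|\,\|\Sigma^{-1}\|$.
\end{defn}

A spectrum $S$ is a \emph{Sidon set} with constant $C$ if
$$\sum_{\pi\in S}d_\pi\tr|\wh h(\pi)|\le C\|h\|_\infty\qquad(h\in\cP_S).$$
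The sum on the left always dominates $\|h\|_\infty$. Hence every dimension preserving bijection between Sidon sets with constants $C_1,C_2$ is a commensuration, with $c(\sigma)\le C_1C_2$.

For $2<q<\infty$, a spectrum $E$ is a \emph{$\Lambda(q)$ set} if the $L^q$ and $L^2$ norms are equivalent on $\cP_E$.

\subsection{Scale operators}
A \emph{scale operator} between two finite measure spaces is a bounded operator $T:L^1(\Omega_1)\to L^1(\Omega_2)$ that also maps $L^\infty(\Omega_1)$ boundedly into $L^\infty(\Omega_2)$. Let $\tn T$ be the larger of the two operator norms. By the Riesz--Thorin theorem, $T$ has norm at most $\tn T$ on every $L^p$. A \emph{scale isomorphism} is a bijective scale operator whose inverse is a scale operator. Direct sums are regarded as function spaces on disjoint unions.

For an infinite cardinal $\tau$, let $\Delta_\tau=\{-1,1\}^\tau$. Its coordinate functions are denoted by $r_j$, and $w_A=\prod_{j\in A}r_j$ are the Walsh functions. We write $\Delta=\{-1,1\}^{\N}$, with $\N=\{1,2,\dots\}$.

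\subsection{Quoted results}
We use the following facts.

\begin{itemize}
\item[(A)] If $\mu$ is a finite measure, every operator from a subspace of a Banach space into $L^\infty(\mu)$ extends to the whole space with the same norm \cite{Has}.
\item[(B)] If $G$ is an infinite compact group of weight $\tau$, the measure algebras of $G$ and $\Delta_\tau$ are isomorphic. This follows from Maharam's theorem \cite{Mah}. Indeed, the algebra of $G$ is atomless, it is homogeneous because translations act ergodically, and its type is $\dim L^2(G)=\tau$. For abelian $G$ one has $\tau=|\Gamma|$.
\item[(C)] A Sidon set is a $\Lambda(q)$ set for every $2<q<\infty$ \cite[\S37]{HR}.
\item[(D)] Every operator $a$ from a space $L^1(\mu)$ into $\ell_2$ is absolutely summing, with $\pi_1(a)\le K_G\|a\|$. This is Grothendieck's theorem \cite{DJT}.
\item[(E)] If $S$ is an infinite Sidon set in the dual of a compact abelian group $G$, some operator from $L^1_{\wt S}(G)$ into $\ell_2$ is not absolutely summing \cite{KP}.
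\end{itemize}

\section{The lifting theorem}

We first record how operators and measures on a product correspond.

\begin{lemma}\label{measure}
Let $B:C(G_1)\to L^\infty(G_2)$ be a bounded operator. There is a Radon measure $\beta$ on $G_1\times G_2$ such that, for $f\in C(G_1)$ and $g\in C(G_2)$,
$$\int f(t)g(s)\,d\beta=\int_{G_2}(Bf)\,g,\qquad \int|g(s)|\,d|\beta|\le\|B\|\,\|g\|_1 .$$
\end{lemma}

\begin{proof}
Let $F=\sum_kf_k\otimes g_k$ be a finite sum, with $f_k\in C(G_1)$ and $g_k$ bounded and Borel on $G_2$. Put $b(F)=\sum_k\int(Bf_k)g_k$. We claim that
\begin{equation}\label{sup}
|b(F)|\le\|B\|\int_{G_2}\sup_{t\in G_1}|F(t,s)|\,ds .
\end{equation}
This is clear when the $g_k$ are indicators of disjoint sets, and therefore when they are simple functions. The general case follows by uniform approximation.

By the Stone--Weierstrass theorem, $b$ extends from $C(G_1)\otimes C(G_2)$ to a functional on $C(G_1\times G_2)$ that still satisfies \eqref{sup}. Let $\beta$ be the measure representing it. The integral $\int|g(s)|\,d|\beta|$ is the supremum of $|b(F)|$ over the continuous $F$ with $|F(t,s)|\le|g(s)|$. So \eqref{sup} gives the required estimate.
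\end{proof}

\begin{lemma}\label{operator}
Let $\kappa$ be a Radon measure on $G_1\times G_2$. Suppose that both marginals of $|\kappa|$ are at most $M$ times Haar measure. Then there is a scale operator $T:L^1(G_1)\to L^1(G_2)$ with $\tn T\le M$ such that
$$\int_{G_2}(Tf)\,g=\int f(t)g(s)\,d\kappa\qquad(f\in C(G_1),\ g\in C(G_2)).$$
\end{lemma}

\begin{proof}
The right side has modulus at most $M\|f\|_\infty\|g\|_1$. Hence it defines $Tf\in L^\infty(G_2)$ with $\|Tf\|_\infty\le M\|f\|_\infty$. Its modulus is also at most $M\|f\|_1\|g\|_\infty$, so $\|Tf\|_1\le M\|f\|_1$ and $T$ extends to $L^1(G_1)$.

Every $f\in L^\infty(G_1)$ is an $L^1$-limit of continuous functions bounded by $\|f\|_\infty$. Therefore the $L^\infty$ estimate holds for the extension too.
\end{proof}

\begin{theorem}\label{lift}
Let $\sigma:E_1\to E_2$ be a commensuration between spectra on compact groups $G_1,G_2$. There is a scale operator $T:L^1(G_1)\to L^1(G_2)$ with $\tn T\le c(\sigma)$ such that
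\begin{equation}\label{induce}
Th=\Sigma h\quad(h\in\cP_{E_1}),\qquad
\wh{Tf}(\pi')=\wh f(\pi)\quad(f\in L^1(G_1),\ \pi\in E_1).
\end{equation}
\end{theorem}

\begin{proof}
Matrix valued integrals are taken entry by entry. Throughout, $\pi\in E_1$, $f\in C(G_1)$ and $g\in C(G_2)$.

\emph{Step 1. Two measures.} By (A), $\Sigma$ extends with the same norm to an operator $C(G_1)\to L^\infty(G_2)$. Lemma \ref{measure} gives a measure $\beta$ on $G_1\times G_2$ with
\begin{equation}\label{beta}
\int\pi(t)g(s)\,d\beta=\int_{G_2}\pi'(s)g(s)\,ds,\qquad
\int|g(s)|\,d|\beta|\le\|\Sigma\|\,\|g\|_1 .
\end{equation}

The map $\bar h\mapsto\overline{\Sigma^{-1}h}$, where $h\in\cP_{E_2}$, is linear and has norm $\|\Sigma^{-1}\|$. Since the representations are unitary, it sends the entries of $\pi'(s)^{-1}$ to the corresponding entries of $\pi(t)^{-1}$. Apply (A) and Lemma \ref{measure} to this map, with the two groups interchanged. We get a measure $\alpha$ on $G_1\times G_2$ with
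\begin{equation}\label{alpha}
\int f(t)\pi'(s)^{-1}\,d\alpha=\int_{G_1}f(t)\pi(t)^{-1}\,dt,\qquad
\int|f(t)|\,d|\alpha|\le\|\Sigma^{-1}\|\,\|f\|_1 .
\end{equation}
In particular $\|\beta\|\le\|\Sigma\|$ and $\|\alpha\|\le\|\Sigma^{-1}\|$.

Let $f$ in \eqref{alpha} run through the entries of $\pi(t)$, and let $g$ in \eqref{beta} run through the entries of $\pi'(s)^{-1}$. This yields
\begin{equation}\label{one}
\int\pi(t)\pi'(s)^{-1}\,d\alpha=I,\qquad \int\pi'(s)^{-1}\pi(t)\,d\beta=I .
\end{equation}

\emph{Step 2. Their convolution.} Let $\kappa=\alpha*\beta$, so that
$$\int F\,d\kappa=\iint F(t_1t_2,s_1s_2)\,d\alpha(t_1,s_1)\,d\beta(t_2,s_2)$$
for continuous $F$. We have $|\kappa|\le|\alpha|*|\beta|$. Integrating first against $|\alpha|$, and using \eqref{alpha} and the invariance of Haar measure, we obtain
$$\int|f(t)|\,d|\kappa|\le\|\Sigma^{-1}\|\,\|f\|_1\,\|\beta\|\le c(\sigma)\|f\|_1 .$$
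Integrating first against $|\beta|$ and using \eqref{beta} gives, in the same way, $\int|g(s)|\,d|\kappa|\le c(\sigma)\|g\|_1$. Let $T$ be the operator that Lemma \ref{operator} associates with $\kappa$. Then $\tn T\le c(\sigma)$.

\emph{Step 3. The two identities.} By \eqref{beta}, the substitution $s=s_1s_2$, and \eqref{one},
\begin{align*}
\int\pi(t)g(s)\,d\kappa
&=\int\pi(t_1)\Big(\int\pi(t_2)g(s_1s_2)\,d\beta(t_2,s_2)\Big)d\alpha(t_1,s_1)\\
&=\int\pi(t_1)\Big(\int_{G_2}\pi'(s_2)g(s_1s_2)\,ds_2\Big)d\alpha(t_1,s_1)\\
&=\Big(\int\pi(t_1)\pi'(s_1)^{-1}\,d\alpha\Big)\int_{G_2}\pi'(s)g(s)\,ds
=\int_{G_2}\pi'(s)g(s)\,ds .
\end{align*}
Thus $T\pi_{ij}=\pi'_{ij}$. Likewise, by \eqref{alpha}, the substitution $t=t_1t_2$, and \eqref{one},
\begin{align*}
\wh{Tf}(\pi')
&=\int\pi'(s_2)^{-1}\Big(\int f(t_1t_2)\pi'(s_1)^{-1}\,d\alpha(t_1,s_1)\Big)d\beta(t_2,s_2)\\
&=\int\pi'(s_2)^{-1}\Big(\int_{G_1}f(t_1t_2)\pi(t_1)^{-1}\,dt_1\Big)d\beta(t_2,s_2)\\
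&=\Big(\int\pi'(s_2)^{-1}\pi(t_2)\,d\beta\Big)\wh f(\pi)=\wh f(\pi).
\end{align*}
This identity passes from $C(G_1)$ to $L^1(G_1)$ by density.
\end{proof}

We say that an operator satisfying \eqref{induce} \emph{induces} $\sigma$.

\section{Isomorphisms up to an $L^1$ summand}

Liftings in both directions give an automorphism of the direct sum. No lacunarity is needed here.

\begin{prop}\label{stable}
Let $\sigma:E_1\to E_2$ be a commensuration. There is a scale isomorphism $W$ of $L^1(G_1)\oplus L^1(G_2)$ onto itself, with $\tn{W^{\pm1}}\le(1+c(\sigma))^3$, such that:
\begin{enumerate}
\item $W(h,0)=(0,\Sigma h)$ for every $h\in\cP_{E_1}$;
\item if $W(f,g)=(f^*,g^*)$, then $\wh{g^*}(\pi')=\wh f(\pi)$ for every $\pi\in E_1$.
\end{enumerate}
Consequently, for $1\le p\le\infty$,
$$L^p_{\wt E_1}(G_1)\oplus L^p(G_2)\simeq L^p(G_1)\oplus L^p_{\wt E_2}(G_2).$$
\end{prop}

\begin{proof}
By Theorem \ref{lift}, choose $T$ inducing $\sigma$ and $T'$ inducing $\sigma^{-1}$. Define $W(f,g)=(f^*,g^*)$ in three steps:
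$$g_1=g+Tf,\qquad f^*=f-T'g_1,\qquad g^*=g_1+Tf^* .$$
Each step is a triangular operator with identity diagonal. It and its inverse have scale norm at most $1+c(\sigma)$.

If $(f,g)=(h,0)$ with $h\in\cP_{E_1}$, then $g_1=\Sigma h$, $f^*=0$ and $g^*=\Sigma h$. This proves (1). In general, for $\pi\in E_1$,
$$\wh{g_1}(\pi')=\wh g(\pi')+\wh f(\pi),\qquad \wh{f^*}(\pi)=-\wh g(\pi'),\qquad \wh{g^*}(\pi')=\wh f(\pi).$$
This proves (2). The last assertion holds because $W$ is bijective on each $L^p$.
\end{proof}

\begin{cor}\label{ideals}
Let $G_1,G_2$ be compact abelian groups and let $I_k\subset L^1(G_k)$ be proper closed ideals. If $L^1(G_1)/I_1$ and $L^1(G_2)/I_2$ are isomorphic Banach algebras, then
$$I_1\oplus L^1(G_2)\simeq L^1(G_1)\oplus I_2 .$$
\end{cor}

\begin{proof}
By spectral synthesis on discrete groups, $I_k=L^1_{\wt E_k}(G_k)$ for some $E_k\subset\Gamma_k$. The dual of the quotient is $I_k^\perp\subset L^\infty(G_k)$, and its nonzero multiplicative elements are the functions $\bar\gamma$ with $\gamma\in E_k$.

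The adjoint of an algebra isomorphism is therefore an isomorphism between $I_2^\perp$ and $I_1^\perp$ that matches these functions bijectively. The resulting bijection $E_1\to E_2$ is a commensuration, and Proposition \ref{stable} applies.
\end{proof}

\section{Removing the summand}

To remove the summand we need a complemented copy of $L^1$ that does not interact with the spectrum.

\begin{lemma}\label{free}
Let $H$ be a linear subspace of $L^\infty(\Delta_\tau)$. Assume one of the following:
\begin{itemize}
\item[(a)] $\tau>\aleph_0$, and $H$ is spanned by fewer than $\tau$ functions;
\item[(b)] $\tau=\aleph_0$, and $\|h\|_q\le M\|h\|_2$ on $H$ for some $2<q<\infty$ and some $M$.
\end{itemize}
Then there are scale operators $u,v$ on $L^1(\Delta_\tau)$, with $\tn u\le2$ and $\tn v\le3$, such that
$$vu=I,\qquad \langle uf,h\rangle=0,\qquad vh=0\qquad(f\in L^1(\Delta_\tau),\ h\in H).$$
\end{lemma}

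\begin{proof}
By a \emph{sign} we mean a function taking each of the values $\pm1$ with probability $1/2$. Suppose that $s_0$, together with a family $(s_j)$ indexed by the coordinates of $\Delta_\tau$, forms an independent family of signs. Then
$$u_0f=s_0\cdot f\big((s_j)_j\big)$$
is an isometry on every $L^p(\Delta_\tau)$. Let $u_0^\sharp g$ be the conditional expectation of $s_0g$ given $(s_j)_j$, read as a function on $\Delta_\tau$. Then $\tn{u_0^\sharp}\le1$ and $u_0^\sharp u_0=I$. Moreover $\langle u_0f,g\rangle=\langle f,u_0^\sharp g\rangle$ for $f\in L^1$ and $g\in L^\infty$.

\emph{Case} (a). Each measurable function depends on countably many coordinates, up to a null set. So all the elements of $H$ depend on one set of fewer than $\tau$ coordinates. Choose $s_0$ and the $s_j$ to be distinct coordinate functions outside this set. Independence gives $\langle u_0f,h\rangle=0$ for all $f$ and all $h\in H$, and hence $u_0^\sharp h=0$. Take $u=u_0$ and $v=u_0^\sharp$.

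\emph{Case} (b). Let $P$ be the orthogonal projection onto the closure of $H$ in $L^2(\Delta)$, and let $q'<2$ be conjugate to $q$. By duality,
\begin{equation}\label{small}
\|Pg\|_2\le M\|g\|_{q'}\qquad(g\in L^2).
\end{equation}
By H\"older's inequality, there is $M'>0$ with $\|h\|_2\le M'\|h\|_1$ on $H$. The Hahn--Banach theorem then gives, for each $g\in L^2$, a function $\wt g\in L^\infty$ such that
\begin{equation}\label{correct}
\langle\wt g,h\rangle=\langle g,h\rangle\quad(h\in H),\qquad \|\wt g\|_\infty\le M'\|Pg\|_2 .
\end{equation}

Put $\varepsilon_k=4^{-k}/(16M')$. We choose independent signs $s_0,s_1,\dots$, each depending on finitely many coordinates, so that
\begin{equation}\label{signs}
\|P(ws_k)\|_2\le\varepsilon_k
\end{equation}
whenever $w$ is one of the $2^k$ products of subfamilies of $s_0,\dots,s_{k-1}$.

Suppose that $s_0,\dots,s_{k-1}$ have been chosen and depend only on the first $n$ coordinates. Let $B$ run through the $2^n$ atoms determined by these coordinates, and put
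$$s=r_{n+1}\sum_B\eta_B1_B,\qquad \eta_B=\pm1 .$$
For every choice of the $\eta_B$, the function $s$ is a sign independent of the first $n$ coordinates. Averaging over all choices and using \eqref{small}, we get
$$\operatorname{Ave}_\eta\sum_w\|P(ws)\|_2^2=\sum_w\sum_B\|P(wr_{n+1}1_B)\|_2^2\le2^kM^2\,2^{n(1-2/q')}.$$
The right side tends to $0$ as $n\to\infty$. For $n$ large, some choice of the $\eta_B$ therefore gives a sign $s_k=s$ satisfying \eqref{signs}.

Form $u_0$ from $s_0$ and $(s_j)_{j\ge1}$. For a finite set $A\subset\N$ with $\max A=k$, where $\max\emptyset=0$, the function $u_0w_A$ has the form $ws_k$. Let $g_A$ be the function that \eqref{correct} assigns to $u_0w_A$. At most $2^k$ sets have maximum $k$, so
$$\sum_A\|g_A\|_\infty\le\sum_{k\ge0}2^kM'\varepsilon_k=\frac18 .$$
Hence the operators
$$Df=\sum_A\langle f,w_A\rangle g_A,\qquad D^\sharp g=\sum_A\langle g,g_A\rangle w_A$$
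map $L^1$ into $L^\infty$ with norm at most $1/8$. Put $u=u_0-D$ and $u^\sharp=u_0^\sharp-D^\sharp$.

Let $h\in H$. By \eqref{correct}, $\langle uw_A,h\rangle=0$ for every $A$. Since $h$ is bounded and Walsh polynomials are dense, $\langle uf,h\rangle=0$ for all $f\in L^1$. Also $\langle w_A,u^\sharp h\rangle=\langle uw_A,h\rangle=0$ for every $A$, so $u^\sharp h=0$.

Finally, $u^\sharp u=I-R$ with $\tn R\le\frac14+\frac1{64}<\frac12$. The Neumann series shows that $I-R$ is a scale isomorphism and that $\tn{(I-R)^{-1}}\le2$. Take $v=(I-R)^{-1}u^\sharp$.
\end{proof}

\begin{lemma}\label{absorb}
Under the hypotheses of Lemma \ref{free}, there is a scale isomorphism
$$V:L^1(\Delta_\tau)\longrightarrow L^1(\Delta_\tau)\oplus L^1(\Delta_\tau)$$
such that:
\begin{enumerate}
\item $Vh=(h,0)$ for every $h\in H$;
\item if $Vf=(f_0,f_1)$, then $\langle f_0,h\rangle=\langle f,h\rangle$ for every $h\in H$.
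\end{enumerate}
The norms $\tn{V^{\pm1}}$ are bounded by an absolute constant.
\end{lemma}

\begin{proof}
Restricting to the two halves of $\Delta_\tau$ determined by one coordinate gives a scale isomorphism $\Theta=(\Theta_0,\Theta_1)$ from $L^1(\Delta_\tau)$ onto $L^1(\Delta_\tau)\oplus L^1(\Delta_\tau)$. Take $u,v$ from Lemma \ref{free} and put
$$Vf=\big(f-uvf+u\Theta_0vf,\ \Theta_1vf\big).$$
Since $vu=I$, the inverse of $V$ is
$$(f_0,f_1)\longmapsto f_0-uvf_0+u\Theta^{-1}(vf_0,f_1).$$
Property (1) holds because $v$ vanishes on $H$. Property (2) holds because $f_0-f$ lies in the range of $u$.
\end{proof}

\begin{theorem}\label{main}
Let $G_1,G_2$ be infinite compact groups of the same weight $\tau$, and let $\sigma:E_1\to E_2$ be a commensuration. Assume either that $\tau>\aleph_0$ and $|E_1|<\tau$, or that $\tau=\aleph_0$ and $E_1$ is a $\Lambda(q)$ set for some $q>2$. Then $\sigma$ is induced by a scale isomorphism $U:L^1(G_1)\to L^1(G_2)$ with
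$$\tn{U^{\pm1}}\le K\,c(\sigma)^3,$$
where $K$ is an absolute constant.
\end{theorem}

\begin{proof}
The spectrum $E_2$ satisfies the same hypothesis as $E_1$. In the second case this follows from Theorem \ref{lift}, because
$$\|\Sigma h\|_q\le c(\sigma)\|h\|_q\qquad\text{and}\qquad\|\Sigma h\|_2=\|h\|_2 .$$

By (B), we may identify the measure algebras of both groups with that of $\Delta_\tau$. Apply Lemma \ref{absorb} to $H=\cP_{E_1}$ and to $H=\cP_{E_2}$, exchanging the two summands in the second application. We obtain scale isomorphisms
$$V_k:L^1(G_k)\longrightarrow L^1(G_1)\oplus L^1(G_2)\qquad(k=1,2)$$
with the following two properties. First, $V_k$ is the natural inclusion on $\cP_{E_k}$. Second, the $k$-th component of $V_kf$ has the same Fourier coefficients on $E_k$ as $f$.

With $W$ from Proposition \ref{stable}, put $U=V_2^{-1}WV_1$. For $h\in\cP_{E_1}$,
$$Uh=V_2^{-1}W(h,0)=V_2^{-1}(0,\Sigma h)=\Sigma h .$$
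For $f\in L^1(G_1)$ and $\pi\in E_1$, the matrix $\wh f(\pi)$ is the coefficient at $\pi$ of the first component of $V_1f$. By Proposition \ref{stable}, it is then the coefficient at $\pi'$ of the second component of $WV_1f=V_2Uf$. That coefficient equals $\wh{Uf}(\pi')$.

The norm estimate follows from the estimates for $V_1$, $V_2$ and $W$, since $c(\sigma)\ge1$.
\end{proof}

\begin{cor}\label{sidon}
Let $S_1,S_2$ be Sidon sets, with constants $C_1,C_2$, on infinite compact groups of the same weight $\tau$. Suppose that $S_1$ is countable or that $|S_1|<\tau$. Then every dimension preserving bijection $S_1\to S_2$ is induced by a scale isomorphism $U$ with $\tn{U^{\pm1}}\le K(C_1C_2)^3$. In particular, for $1\le p\le\infty$,
$$L^p_{\wt S_1}(G_1)\simeq L^p_{\wt S_2}(G_2),\qquad
L^p(G_1)/L^p_{S_1}(G_1)\simeq L^p(G_2)/L^p_{S_2}(G_2).$$
\end{cor}

\begin{proof}
The bijection is a commensuration with $c(\sigma)\le C_1C_2$, and $S_1$ is a $\Lambda(4)$ set by (C). So Theorem \ref{main} applies. By \eqref{induce}, $U$ maps $L^p_{\wt S_1}(G_1)$ onto $L^p_{\wt S_2}(G_2)$ and $L^p_{S_1}(G_1)$ onto $L^p_{S_2}(G_2)$.
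\end{proof}

\section{The classification of Sidon kernels}

In this section all groups are abelian. For an infinite cardinal $\lambda$, let $\cK_\lambda\subset L^1(\Delta_\lambda)$ be the Sidon kernel of the set of coordinate functions. Write $\cK=\cK_{\aleph_0}$, and let $\cK^0$ be the hyperplane of $\cK$ formed by the functions of mean zero.

\begin{prop}\label{factor}
Suppose that the identity of $\cK_\lambda$ factors through $Y\oplus L$, where $Y$ is a Banach space and $L$ is a space $L^1(\mu)$. Then $Y$ fails the Schur property. If $\lambda$ is uncountable, then also $\dens Y\ge\lambda$.
\end{prop}

\begin{proof}
By (E), there is an operator $z:\cK^0\to\ell_2$ that is not absolutely summing. Write the identity of $\cK_\lambda$ as $b_1a_1+b_2a_2$, where $a_1$ maps into $Y$ and $a_2$ maps into $L$.

Let $J$ be a sequence of distinct coordinates of $\Delta_\lambda$. Reading a function in these coordinates gives an isometry $i_J:\cK^0\to\cK_\lambda$. Define $p_J:\cK_\lambda\to\cK^0$ by taking the conditional expectation on the coordinates in $J$, subtracting the mean, and reading the result as a function on $\Delta$. Then $\|p_J\|\le2$ and $p_Ji_J=I$. Hence
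\begin{equation}\label{split}
z=zp_Jb_1a_1i_J+zp_Jb_2a_2i_J .
\end{equation}
By (D), the last term has absolutely summing norm at most $2K_G\|z\|\,\|b_2\|\,\|a_2\|$. This bound does not depend on $J$.

Suppose that $Y$ has the Schur property. Fix $J$, and let $J_n$ be obtained from it by deleting the first $n$ terms. For $f\in\cK^0$, the sequence $(i_{J_n}f)_n$ is weakly null. Indeed, this is clear for Walsh polynomials of mean zero, and these are dense among the integrable functions of mean zero. Therefore $\|a_1i_{J_n}f\|\to0$. By \eqref{split}, $z$ is a pointwise limit of operators with uniformly bounded absolutely summing norms. So $z$ is absolutely summing, a contradiction.

Suppose now that $\lambda$ is uncountable and $\dens Y<\lambda$. All the functions in $b_1(Y)$ then depend on one set of fewer than $\lambda$ coordinates. Choose $J$ disjoint from this set. Then $p_Jb_1=0$, and \eqref{split} again makes $z$ absolutely summing.
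\end{proof}

\begin{theorem}\label{class}
Let $S_k\subset\Gamma_k$ be infinite Sidon sets and put $X_k=L^1_{\wt S_k}(G_k)$, for $k=1,2$.
\begin{enumerate}
\item $|S_1|=|S_2|$ if and only if $X_1\oplus L\simeq X_2\oplus L'$ for some spaces $L=L^1(\mu)$ and $L'=L^1(\mu')$.
\item Suppose that each $S_k$ is countable or satisfies $|S_k|<|\Gamma_k|$. Then $X_1\simeq X_2$ if and only if $|S_1|=|S_2|$ and $|\Gamma_1|=|\Gamma_2|$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $|S_1|=|S_2|$, apply Proposition \ref{stable}. For the converse, put $\lambda_k=|S_k|$. Proposition \ref{stable} gives
$$X_k\oplus L^1(\Delta_{\lambda_k})\simeq L^1(G_k)\oplus\cK_{\lambda_k}\qquad(k=1,2).$$
Thus the identity of $\cK_{\lambda_1}$ factors through $X_1\oplus L^1(\Delta_{\lambda_1})$. The identity of $X_1$ factors through $X_2\oplus L'$, and the identity of $X_2$ factors through $\cK_{\lambda_2}\oplus L^1(G_2)$.

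Hence the identity of $\cK_{\lambda_1}$ factors through the sum of $\cK_{\lambda_2}$ and an $L^1$ space. Since $\dens\cK_{\lambda_2}\le\lambda_2$, Proposition \ref{factor} rules out $\lambda_2<\lambda_1$. By symmetry $\lambda_1=\lambda_2$.

(2) Sufficiency is Corollary \ref{sidon}. Conversely, suppose that $X_1\simeq X_2$. Then $|S_1|=|S_2|$ by (1). The operator $u$ of Lemma \ref{free} embeds $L^1(G_k)$ into $X_k$, so
$$\dens X_k=\dens L^1(G_k)=|\Gamma_k| .$$
Therefore $|\Gamma_1|=|\Gamma_2|$.
\end{proof}

For countable $S_1$ and $S_2$, part (2) is the answer to the question in \cite{KP}. The unique separable Sidon kernel is $\cK$. The next result shows that this uniqueness does not extend to all surjections onto $c_0$.

\begin{cor}\label{noninv}
There are two surjections from $L^1(0,1)$ onto $c_0$ whose kernels are not isomorphic.
\end{cor}

\begin{proof}
Since $L^1(0,1)\simeq L^1(\Delta)$, one surjection has kernel isomorphic to $\cK$. For the other, write $L^1(0,1)\simeq\ell_1\oplus L^1(0,1)$, project onto $\ell_1$, and compose with a surjection $\ell_1\to c_0$. The kernel is isomorphic to $Y\oplus L^1(0,1)$ with $Y\subset\ell_1$. As $Y$ has the Schur property, Proposition \ref{factor} shows that this kernel is not isomorphic to $\cK$.
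\end{proof}

The position of $\cK$ in $L^1$ also characterizes Sidon sets.

\begin{cor}
Let $G$ be metrizable and let $E\subset\Gamma$ be infinite. Then $E$ is a Sidon set if and only if some isomorphism from $L^1(G)$ onto $L^1(\Delta)$ carries $L^1_{\wt E}(G)$ onto $\cK$.
\end{cor}

\begin{proof}
Necessity is Corollary \ref{sidon}. If such an isomorphism exists, then $L^1(G)/L^1_{\wt E}(G)\simeq c_0$. The annihilator of $L^1_{\wt E}(G)$ in $L^\infty(G)$ is thus isomorphic to $\ell_1$, and it contains the complex conjugates of the elements of $\cP_E$. So $\cP_E$ has cotype $2$ in the supremum norm. By the theorem of Bourgain and Milman \cite{BM}, a set of characters whose span has finite cotype in the supremum norm is a Sidon set.
\end{proof}

One case, outside the question of Kalton and Pe\l czy\'nski, remains undecided. When $|S|=|\Gamma|>\aleph_0$, Theorem \ref{class} determines the kernel only up to an $L^1$ summand. The summand could be removed if the conclusion of Lemma \ref{free} held for $H=\cP_S$ in this case too, and we conjecture that it does.

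\end{document}
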